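\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The joint distribution of a function and its Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Necessary and sufficient conditions are given for two doubling functions to be, up to constant factors, the decreasing rearrangements of a function on $\mathbb{R}^d$ and of its Fourier transform. The conditions are the Jodeit--Torchinsky inequality and the same inequality for the inverse transform. With no regularity assumption, they also describe all pairs $(f^{**},\hat f^{**})$, both on $\mathbb{R}^d$ and on the circle. On the circle, the pointwise description is shown to fail. Applications are given to uncertainty principles and other two-sided inequalities in quasi-normed spaces, and to Fourier series of Lorentz--Zygmund type. \end{abstract}
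\maketitle

\section{Introduction}

Rearrangement inequalities for the Fourier transform,
\[
\hat f(\xi)=\int_{\mathbb{R}^d}e^{-2\pi ix\cdot\xi}f(x)\,dx,
\]
and for Fourier coefficients have usually been studied in one direction: the size of $f$ is given and a bound for $\hat f$ is sought. Behind all such inequalities is the question of which sizes can occur together. For which decreasing functions $\varphi$ and $\psi$ is there an $f$ whose decreasing rearrangement, and that of its transform, satisfy
\begin{equation}\label{problem}
f^*\approx\varphi\quad\text{and}\quad\hat f^*\approx\psi\,?
\end{equation}
An answer decides at once which inequalities hold among rearrangement-invariant norms of $f$ and $\hat f$, whichever side of the inequality each norm is on.

The subject goes back to G. H. Hardy and J. E. Littlewood \cite{HL}. Its main tool is the estimate of M. Jodeit and A. Torchinsky \cite{JT}, which says that $\varphi=f^*$ and $\psi=\hat f^*$ satisfy
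\begin{equation}\label{JT}
\bigg(\frac1t\int_0^t\psi^2\bigg)^{1/2}\le K\int_0^{1/t}\varphi+K\bigg(\frac1t\int_{1/t}^\infty\varphi^2\bigg)^{1/2},\quad t>0.
\end{equation}
It underlies the work of W. Jurkat and G. Sampson \cite{JS} and of J. Benedetto and H. Heinig \cite{BH} on B. Muckenhoupt's problem of weighted Fourier inequalities. G. Sinnamon \cite{S} for the transform, and J. Rastegari and Sinnamon \cite{RS} for the coefficients, showed that it gives the right weight conditions between Lorentz spaces in a large range of indices. See also \cite{KRS}. The closest earlier result is due to M. Saucedo and S. Tikhonov \cite{ST}. For a class of spaces that includes the rearrangement-invariant Banach function spaces, they proved that the Fourier transform is bounded from one space to another exactly when every operator of types $(1,\infty)$ and $(2,2)$ is. These results, like the theorem of K. de Leeuw, J.-P. Kahane and Y. Katznelson \cite{KKL}, bound $f$ from above and $\hat f$ from below. They leave aside inequalities in which a norm of $\hat f$ is part of the hypothesis, such as the uncertainty principles studied in \cite{WW}. In (\ref{problem}), each of $f$ and $\hat f$ must be bounded both above and below.

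Here we solve (\ref{problem}) on $\mathbb{R}^d$ for all doubling $\varphi$ and $\psi$. A solution exists if and only if (\ref{JT}) holds both as written and with $\varphi$ and $\psi$ interchanged. Thus, apart from decay faster than every power, Plancherel's theorem and the $L^1$--$L^\infty$ bounds for the transform and its inverse are the only constraints on the joint distribution of $f$ and $\hat f$. The same two conditions describe the pairs $(f^{**},\hat f^{**})$ with no doubling assumption, on the circle as well as on $\mathbb{R}^d$. For $(f^*,\hat f^*)$ the circle is different, because compactness imposes a further constraint.

The notation for these conditions is set up at the end of this introduction. In Section \ref{DP} they are turned into a packing of elementary pieces. Section \ref{TF} constructs the functions that realize a packing. Our main results are in Section \ref{MR}: Theorem \ref{main} and Corollary \ref{envelopes} treat $\mathbb{R}^d$, while Theorem \ref{circle} and Proposition \ref{obstruction} treat the circle. Section \ref{App} gives the applications.

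The circle $\mathbb{T}$ is identified with $[0,1)$, $\mathbb{Z}$ carries counting measure, and $e(x)=e^{2\pi ix}$. The letter $C$ denotes positive constants, which may change from line to line and depend only on the parameters named in the statement being proved. We write $F\approx G$ if $G/C\le F\le CG$.

\subsection{Profiles}
A {\it profile} is a non-negative, decreasing, right continuous function on $(0,\infty)$ that is integrable near zero and tends to zero at infinity. The decreasing rearrangement $f^*$ of any $f\in L^1+L^2$ is a profile; see \cite{BS} for rearrangements and for Hardy's inequality. For a profile $\varphi$, set $\varphi^{**}(t)=\frac1t\int_0^t\varphi$, and write $f^{**}$ for $(f^*)^{**}$. Define
\[
Q_\varphi(t)=\bigg(\frac1t\int_0^t\varphi^2\bigg)^{1/2},\quad
U_\varphi(t)=\int_0^{1/t}\varphi,\quad
V_\varphi(t)=\bigg(\frac1t\int_{1/t}^\infty\varphi^2\bigg)^{1/2}.
\]
Note that $\varphi\le\varphi^{**}\le Q_\varphi$, and that $Q_\varphi$ and $V_\varphi$ may be infinite.

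\begin{dfn} Let $K\ge1$. Profiles $\varphi$ and $\psi$ are $K$-compatible if
\[
Q_\psi\le K(U_\varphi+V_\varphi)\quad\text{and}\quad Q_\varphi\le K(U_\psi+V_\psi)
\]
on $(0,\infty)$. They are compatible if this holds for some $K$.
\end{dfn}

We recall why compatibility is necessary. Suppose a linear operator $T$ has norm at most $K$ from $L^1$ to $L^\infty$ and from $L^2$ to $L^2$. Let $f\in L^1+L^2$, $\varphi=f^*$ and $\lambda=\varphi(1/t)$. Write $f=f_1+f_2$ with $f_1=(|f|-\lambda)_+\operatorname{sgn}f$. Then $\|f_1\|_1=U_\varphi(t)-\lambda/t$ and $t^{-1/2}\|f_2\|_2\le\lambda/t+V_\varphi(t)$, so
\begin{equation}\label{JTT}
Q_{(Tf)^*}(t)\le K\|f_1\|_1+Kt^{-1/2}\|f_2\|_2\le K(U_\varphi(t)+V_\varphi(t)).
\end{equation}
Take $T$ to be the Fourier transform on $\mathbb{R}^d$ or $\mathbb{T}$. If $V_{\hat f^*}$ is finite then $\hat f\in L^1+L^2$, and (\ref{JTT}) also applies to the inverse transform. Hence $f^*$ and $\hat f^*$ are always $1$-compatible.

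\section{Doubling Profiles}\label{DP}

A profile $\varphi$ is {\it doubling}, with constant $D\ge2$, if $0<\varphi(t)\le D\varphi(2t)$ for all $t>0$. Every non-zero profile has the doubling envelopes
\[
\varphi_N(t)=\sup_{0<\theta\le1}\theta^N\varphi(\theta t),\quad N\ge2.
\]
Our first lemma shows that passing to an envelope does not affect compatibility.

\begin{lem}\label{env} Let $\varphi$ and $\psi$ be non-zero profiles.
\begin{enumerate}
\item The envelope $\varphi_N$ is a doubling profile with constant $2^N$, $\varphi_N^{**}\le4\varphi^{**}$, and
\begin{equation}\label{series}
\varphi(t)\le\varphi_N(t)\le2^N\sum_{j=1}^\infty2^{-jN}\varphi(2^{-j}t).
\end{equation}
\item If $\varphi$ and $\psi$ are $K$-compatible, so are any profiles $\tilde\varphi$ and $\tilde\psi$ with $\tilde\varphi^{**}\approx\varphi^{**}$ and $\tilde\psi^{**}\approx\psi^{**}$, with a new constant that depends only on $K$ and the constants of equivalence. Also, $V_{\tilde\varphi}$ is finite if and only if $V_\varphi$ is.
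\end{enumerate}
\end{lem}
\begin{proof} The doubling property and (\ref{series}) follow from the definition. Averaging (\ref{series}) over $(0,t)$ gives $\varphi_N^{**}\le2^N\sum_j2^{j-jN}\varphi^{**}\le4\varphi^{**}$. Since $\varphi_N$ decreases and $t^N\varphi_N(t)$ increases, $\varphi_N$ is continuous, so it is a profile.

By Hardy's inequality, $Q_\varphi\le Q_{\varphi^{**}}\le2Q_\varphi$ and $V_\varphi\le V_{\varphi^{**}}\le U_\varphi+2V_\varphi$. Also, $U_\varphi(t)=\varphi^{**}(1/t)/t$. Thus $Q_\varphi$ and $U_\varphi+V_\varphi$ are determined by $\varphi^{**}$ up to absolute factors, which proves the second part.
\end{proof}

Fix $D\ge2$. A {\it step profile} is a non-zero profile that equals $D^a$ on $[s_{a+1},s_a)$ for integers $a\ge a_0$ and vanishes elsewhere, where $s_{a+1}\le s_a/2$. We allow $a_0=-\infty$, and in that case the step profile is doubling with constant $D$. Conversely, if $\varphi$ is doubling with constant $D$, the numbers $s_a=|\{\varphi>D^a\}|$ satisfy $s_{a+1}\le s_a/2$ and define a step profile lying between $\varphi/D$ and $\varphi$.

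For the rest of this section $\varphi$ and $\psi$ are $K$-compatible step profiles, with $\varphi=D^a$ on $R_a=[s_{a+1},s_a)$ and $\psi=D^b$ on $[t_{b+1},t_b)$. The indices $a$ with $s_a>0$ are called {\it rows} and the indices $b$ with $t_b>0$ are called {\it columns}.

A smooth bump of height $D^a$ on an interval of length $D^{b-a}$ has a transform of height about $D^b$, concentrated on an interval of length $D^{a-b}$. With this in mind, an {\it atom} in row $a$ and column $b$ is a formal object having
\[
\text{{\it length} }D^{b-a},\qquad\text{{\it bandwidth} }D^{a-b},\qquad\text{and {\it mass} }D^b.
\]
A collection of atoms, with repetitions allowed, is a {\it $C$-packing} if the total length in each row $a$ is at most $Cs_a$ and the total bandwidth in each column $b$ is at most $Ct_b$.

Set $\gamma=1/(8K^2)$ and let $0<\varepsilon\le\gamma/4$. A column $b$ is
\begin{itemize}
\item {\it simple} if $\varphi(1/t_b)\ge\varepsilon D^bt_b$,
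\item {\it diffuse} if it is not simple and $Q_\psi(t_b)\le2KV_\varphi(t_b)$, and
\item {\it coherent} otherwise.
\end{itemize}
By compatibility, a coherent column satisfies
\begin{equation}\label{coh}
\varphi(1/t_b)<\varepsilon D^bt_b\quad\text{and}\quad D^b\le Q_\psi(t_b)\le2KU_\varphi(t_b).
\end{equation}
Interchanging $\varphi$ and $\psi$ interchanges rows with columns and length with bandwidth. This classifies the rows as well, and every statement about columns has a counterpart for rows.

\begin{lem}\label{diffuse} There is a collection of atoms, all in diffuse columns, whose total length in each row $a$ is at most $|R_a|$, and whose total bandwidth in each diffuse column $b$ is between $\gamma t_b/2$ and $\gamma t_b$.
\end{lem}
\begin{proof} We first find disjoint intervals $E_b\subseteq(1/t_b,\infty)$, one for each diffuse $b$, such that $\int_{E_b}\varphi^2=\gamma D^{2b}t_b$. If $\int_1^\infty\varphi^2=\infty$, they can be chosen one after another. Otherwise, for diffuse $b$,
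\[
\gamma\sum_{k\ge b}D^{2k}t_k\le2\gamma\int_0^{t_b}\psi^2\le\int_{1/t_b}^\infty\varphi^2.
\]
So there is an $x_b\ge1/t_b$ for which $\int_{x_b}^\infty\varphi^2$ is the sum of $\gamma D^{2k}t_k$ over diffuse $k\ge b$. Let $E_b$ be the interval from $x_b$ to $x_k$, where $k$ is the next diffuse column, or to $\infty$ if there is none.

Take $\lfloor D^{a-b}|E_b\cap R_a|\rfloor$ atoms in row $a$ and column $b$. The total length in row $a$ is at most $|R_a|$. Without rounding, the total bandwidth in column $b$ would be $D^{-2b}\int_{E_b}\varphi^2=\gamma t_b$. Only rows with $D^a\le\varphi(1/t_b)$ meet $E_b$, so rounding removes at most $2\varphi(1/t_b)D^{-b}<2\varepsilon t_b\le\gamma t_b/2$.
\end{proof}

\begin{lem}\label{fill} Suppose $\varphi$ and $\psi$ are doubling. There is a $(1+2D/\varepsilon)$-packing in which each simple or diffuse column $b$ has total bandwidth at least $\varepsilon t_b/D$.
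\end{lem}
\begin{proof} To the atoms of Lemma \ref{diffuse}, add one atom in each simple column $b$, in the row $a$ determined by $D^a\le\varepsilon D^bt_b<D^{a+1}$. Its bandwidth is between $\varepsilon t_b/D$ and $\varepsilon t_b$, and its length is at most $D/(\varepsilon t_b)$. Since $\varphi(1/t_b)\ge D^a$, we have $1/t_b<s_a$. The numbers $1/t_b$ are lacunary, so the new atoms in row $a$ have total length at most $2Ds_a/\varepsilon$.
\end{proof}

A coherent column will be produced by many atoms whose transforms add up near a common frequency. The rest of the spectrum of those atoms has to fit under $\psi$, and here the second compatibility condition is used. The next result says that enough such atoms are available.

\begin{prop}\label{coherent} Suppose $\varphi$ and $\psi$ are doubling. There are $\varepsilon\in(0,\gamma/4]$ and $C$, depending only on $K$ and $D$, with the following property. Each coherent column $b$ can be given a finite collection $\mathcal{F}_b$ of atoms such that
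\begin{enumerate}
\item the total mass of $\mathcal{F}_b$ is between $D^b/C$ and $3D^b$,
\item each atom of $\mathcal{F}_b$ is in a row $a$ with $D^a\ge D^bt_b/(8K)$, and
\item the disjoint union of the $\mathcal{F}_b$ is a $C$-packing.
\end{enumerate}
\end{prop}
\begin{proof} Choose a positive integer $r$ so that $\delta=2^{-r}\le1/(128K^2)$, and set $\varepsilon_1=\min(\gamma/4,1/(4KD^r))$. Classify the rows using $\varepsilon_1$ in place of $\varepsilon$. The counterpart of Lemma \ref{fill} gives a $C_1$-packing $\mathcal{P}$, with $C_1=1+2D/\varepsilon_1$, in which each row $a$ that is not coherent has total length at least $\varepsilon_1s_a/D$. Such a row has total mass at least $(\varepsilon_1/D)D^as_a$.

We begin by showing that the coherent rows contribute little. Let $a$ be one and let $\tau=1/s_a$. The counterpart of (\ref{coh}) gives
\begin{equation}\label{bad}
D^as_a\le2K\psi^{**}(\tau)\quad\text{and}\quad\psi(\tau)\le\varepsilon_1D^as_a\le\tfrac12D^{-r}\psi^{**}(\tau).
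\end{equation}
Since $\psi\le D^r\psi(\tau)$ on $[\delta\tau,\tau]$, we have $\psi^{**}(\tau)\le\delta\psi^{**}(\delta\tau)+\frac12\psi^{**}(\tau)$, that is, $\psi^{**}(\tau)\le2\delta\psi^{**}(\delta\tau)$. Also,
\[
\psi^{**}(2\tau)\le\tfrac12(\psi^{**}(\tau)+\psi(\tau))\le\tfrac34\psi^{**}(\tau),
\]
so $\psi^{**}(1/s_a)$ drops by a factor of at least $4/3$ from each coherent row to the next. Summing the first inequality of (\ref{bad}) gives, for every $t>0$,
\begin{equation}\label{badsum}
\sum_{a\text{ coherent},\ s_a\le\delta/t}D^as_a\le2K\cdot4\cdot2\delta\,\psi^{**}(t)\le\frac{Q_\psi(t)}{8K}.
\end{equation}

Next choose an integer $r'\ge r$ with $2^{-r'}<C_1^{-2}$, and classify the columns using $\varepsilon=\min(\gamma/4,1/(8KD^{r'}))$. Fix a coherent column $b$ and write $t=t_b$ and $c=D^b$. Call a row $a$, and each atom of $\mathcal{P}$ in it, {\it high} if $D^a\ge ct/(8K)$. By (\ref{coh}) and doubling, $\varphi(2^{-r'}/t)<ct/(8K)$, so every high row has $s_a\le2^{-r'}/t$. By (\ref{coh}) again,
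\[
\frac{Q_\psi(t)}{2K}\le\int_0^{1/t}\varphi\le\frac{c}{8K}+\sum_{a\text{ high}}D^as_a.
\]
In view of (\ref{badsum}) and $c\le Q_\psi(t)$, the sum of $D^as_a$ over the high rows that are not coherent is at least $c/(4K)$. So the high atoms have total mass at least $\theta c$, where $\theta=\varepsilon_1/(4KD)$.

Each high atom has mass less than $c$. Indeed, if it is in row $a$ and column $k$ then $D^{k-a}\le C_1s_a$ and $D^{a-k}\le C_1t_k$. Hence $t_k\ge1/(C_1^2s_a)>t_b$, and so $k<b$.

It remains to share the atoms of $\mathcal{P}$ among the coherent columns. Let $M_a$ be the total mass of $\mathcal{P}$ in the rows from $a$ upward. It is at most $2C_1\int_0^{s_a}\varphi$, so it is finite and tends to zero as $a\to\infty$. Represent the atoms in row $a$ by consecutive intervals filling $(M_{a+1},M_a)$, the length of each interval being the mass of its atom. This representation does not depend on $b$. The intervals of the atoms that are high for $b$ cover almost all of $(0,\theta c)$. Let $\mathcal{F}_b$ consist of finitely many of these atoms, whose intervals all meet $(\theta c/2,\theta c)$ and together cover at least half of it.

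The total mass of $\mathcal{F}_b$ is between $\theta c/4$ and $3c$, which proves (1), and (2) holds by construction. The interval of an atom in $\mathcal{F}_b$ has its right endpoint in $(\theta D^b/2,2D^b)$. Therefore each atom of $\mathcal{P}$ is used for at most $1+\log_D(4/\theta)$ columns, which proves (3).
\end{proof}

\section{Test Functions}\label{TF}

In this section atoms are replaced by functions on $\mathbb{R}$. Pieces that must not interact are kept apart by translation and modulation, an idea taken from \cite{S} and from Lemmas 3.2 and 3.4 of \cite{RS}. The main construction is Lemma \ref{molecule}, in which the pieces interact on one prescribed interval of frequencies and essentially nowhere else.

Fix a smooth $\beta\ge0$, supported in $[0,1]$, with $\int\beta=1$ and $\beta\ge1$ on $[1/4,3/4]$. Then $|\hat\beta|\ge1/2$ on $[-1/8,1/8]$. Also fix a smooth $\chi$, supported in $[-1,1]$, with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$.

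We need a partition of unity whose members are smooth at prescribed scales, however widely those scales vary. The device is that of R. Harvey and J. Polking \cite{HP}.

\begin{lem}\label{partition} Let $m_1,\dots,m_n$ be positive numbers with sum $1$. There are smooth $\eta_i\ge0$ with $\sum_i\eta_i=\beta$, such that $\eta_i$ is supported in an interval of length $2m_i$ and
\[
|\hat\eta_i(\xi)|\le C_km_i(1+m_i|\xi|)^{-k},\quad k=0,1,\dots.
\]
The constants $C_k$ depend only on $k$.
\end{lem}
\begin{proof} Assume $m_1\ge m_2\ge\dots\ge m_n$. Divide $[0,1]$ into intervals $I_i$ of length $m_i$ and centre $x_i$. Set $\chi_i(x)=\chi((x-x_i)/m_i)$ and
\[
\eta_i=\beta\chi_i\prod_{j<i}(1-\chi_j).
\]
Then $\sum_i\eta_i=\beta(1-\prod_j(1-\chi_j))=\beta$. If $x\in\operatorname{supp}\chi_j$ and $\lambda\le m_j<2\lambda$, then $I_j$ lies within distance $3\lambda$ of $x$. For given $x$ and $\lambda$ there are at most six such $j$. So the sum of $1/m_j$, over those $j\le i$ with $x\in\operatorname{supp}\chi_j$, is at most $12/m_i$. By the product rule, $|\eta_i^{(k)}|\le C_km_i^{-k}$, and integration by parts completes the proof.
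\end{proof}

\begin{lem}\label{molecule} Let $0<p\le1$ and $\kappa,t>0$. Suppose $m_1,\dots,m_n$ are positive, with sum $w$, and $A_i\ge\kappa wt$ for $1\le i\le n$. There are Schwartz functions $g=g_1+\dots+g_n$ and $G_0,\dots,G_n$ such that $\hat g=G_0+\dots+G_n$, $|\hat g|\ge w/4$ on $[-t/8,t/8]$, and
\[
\sum_{i=1}^n\frac{|g_i|}{A_i}\le C,\qquad\frac{|G_0|}w+\sum_{i=1}^n\frac{|G_i|}{m_i}\le C.
\]
Moreover, for $1\le i\le n$,
\[
\int|g_i|^p\le CA_i^p\frac{m_i}{A_i},\qquad\int|G_i|^p\le Cm_i^p\frac{A_i}{m_i},\qquad\int|G_0|^p\le Cw^pt.
\]
The constant $C$ depends only on $p$ and $\kappa$.
\end{lem}
\begin{proof} Replacing $g(x)$ by $wt\,g(tx)$ reduces us to the case $w=t=1$. Set $H_i=\max(1,A_i)\approx A_i$ and
\[
P_i(y)=\sum_{h\in\mathbb{Z}}\chi(h/H_i)e(hy)=H_i\sum_{k\in\mathbb{Z}}\hat\chi(H_i(k-y)).
\]
The second form, which comes from Poisson's formula, shows that $|P_i|\le CH_i$ and $\int_0^1|P_i|^p\le CH_i^{p-1}$. Fix an integer $L>\max_iH_i$ and let $M_i=ML^i$, where $M$ is large. With $\eta_i$ from Lemma \ref{partition}, define
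\[
g_i(x)=\eta_i(x)P_i(M_ix).
\]
Then $\sum_i|g_i|/A_i\le C\beta$. Once $M_im_i\ge1$, the periodicity of $P_i$ gives $\int|g_i|^p\le Cm_iH_i^{p-1}$.

Each $P_i$ has constant term $1$, and $\sum_i\eta_i=\beta$. Therefore $\hat g=G_0+\dots+G_n$, where
\[
G_0=\hat\beta,\qquad G_i(\xi)=\sum_{0<|h|\le H_i}\chi(h/H_i)\hat\eta_i(\xi-hM_i).
\]
The last sum has at most $2H_i$ terms and $\int|\hat\eta_i|^p\le Cm_i^{p-1}$. Since $p\le1$, it follows that $\int|G_i|^p\le CH_im_i^{p-1}$.

The finitely many points $hM_i$ are distinct non-zero multiples of $M$. The functions $\hat\beta$ and $\hat\eta_i/m_i$ are bounded by $C$ and vanish at infinity. So, for $M$ large enough, $|G_0|+\sum_{i\ge1}|G_i|/m_i\le C+1$ everywhere and $\sum_{i\ge1}|G_i|\le1/4$ on $[-1/8,1/8]$. On that interval, $|\hat g|\ge|\hat\beta|-1/4\ge1/4$.
\end{proof}

From now on, define $p$ by $D^p=\sqrt2$. A {\it block} is a Schwartz function $g$, together with finite decompositions $g=\sum_ag_a$ and $\hat g=\sum_bG_b$ into Schwartz functions, such that
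\begin{equation}\label{block}
\sum_aD^{-a}|g_a|\le C\quad\text{and}\quad\sum_bD^{-b}|G_b|\le C.
\end{equation}
Its {\it load} on $a$ is $D^{-ap}\int|g_a|^p$ and its load on $b$ is $D^{-bp}\int|G_b|^p$.

\begin{prop}\label{blocks} Let $\varphi$ and $\psi$ be $K$-compatible doubling step profiles. There is a countable family of blocks whose total load on each $a$ is at most $Cs_a$, and on each $b$ is at most $Ct_b$. Each block $g$ is assigned to a column $b$ and has a compact interval on which $|\hat g|\ge D^b/C$. The intervals of the blocks assigned to $b$ have total length at least $t_b/C$. All constants, including those in (\ref{block}), depend only on $K$ and $D$.
\end{prop}
\begin{proof} Take $\varepsilon$ from Proposition \ref{coherent}. For each atom of the packing in Lemma \ref{fill}, in row $a$ and column $b$, take the block $g(x)=g_a(x)=D^a\beta(D^{a-b}x)$, with $G_b=\hat g$, and assign it to $b$. Its loads are constant multiples of the length and bandwidth of the atom. Also, $|\hat g|\ge D^b/2$ on an interval of length $D^{a-b}/4$. This takes care of the simple and diffuse columns.

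Let $b$ be a coherent column, and suppose the atoms of $\mathcal{F}_b$ are in rows $a_i$ and columns $b_i$. Apply Lemma \ref{molecule} with $A_i=D^{a_i}$, $m_i=D^{b_i}$, $t=t_b$ and $\kappa=1/(24K)$. By Proposition \ref{coherent}, its hypothesis holds and $w\approx D^b$. Put $g_i$ in row $a_i$, $G_i$ in column $b_i$, and $G_0$ in column $b$, adding together terms that are put in the same place. The result is a block, which we assign to $b$. It satisfies $|\hat g|\ge D^b/C$ on an interval of length $t_b/4$. The term $G_0$ contributes a load of at most $Ct_b$ on $b$, and the other terms contribute at most $C$ times the lengths and bandwidths of their atoms. Since the $\mathcal{F}_b$ together form a $C$-packing, the total loads are as required.
\end{proof}

The last lemma of the section allows infinitely many blocks to be assembled.

\begin{lem}\label{separate} Let $\Gamma$ be $\mathbb{R}$ or $\mathbb{Z}$. For $n=1,2,\dots$, let $u_n$ and $v_n$ be non-negative functions on $\Gamma$ that vanish at infinity, with $u_n\le C$. Let $J_n\subseteq\Gamma$ be compact, possibly empty, and let $c_n>0$. There are $z_n\in\Gamma$ such that $\sum_nu_n(\cdot-z_n)\le C+1$, the sets $z_n+J_n$ are disjoint, and $\sum_{m\ne n}v_m(\cdot-z_m)\le c_n$ on $z_n+J_n$.
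\end{lem}
\begin{proof} Choose the $z_n$ in turn. If $z_n$ is large enough then $z_n+J_n$ misses the earlier sets, and $\sum_{m\le n}u_m(\cdot-z_m)\le C+1-2^{-n}$. We may also require, for each $m<n$, that $v_m(\cdot-z_m)\le2^{-m}c_n$ on $z_n+J_n$ and $v_n(\cdot-z_n)\le2^{-n}c_m$ on $z_m+J_m$.
\end{proof}

\section{Main Results}\label{MR}

We can now solve (\ref{problem}). The requirement $\int_1^\infty\varphi^2<\infty$ below says only that a function with rearrangement $\varphi$ is in $L^1+L^2$, where its Fourier transform is defined.

\begin{thm}\label{main} Let $\varphi$ and $\psi$ be doubling profiles with constant $D$, and suppose $\int_1^\infty\varphi^2<\infty$. There is an $f\in(L^1+L^2)(\mathbb{R}^d)$ such that
\[
f^*(t)\approx\varphi(t)\quad\text{and}\quad\hat f^*(t)\approx\psi(t),\quad t>0,
\]
if and only if $\varphi$ and $\psi$ are compatible. If they are $K$-compatible, the constants of equivalence depend only on $K$, $D$ and $d$.
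\end{thm}
\begin{proof} Necessity was proved in the introduction. For sufficiency, we may replace $K$ by $DK$ and assume that $\varphi$ and $\psi$ are step profiles. First let $d=1$.

Apply Proposition \ref{blocks} to $(\varphi,\psi)$. Apply it also to $(\psi,\varphi)$, and take the Fourier transforms of the resulting blocks. Together these form a sequence of blocks $g_n=\sum_ag_{n,a}$, $\hat g_n=\sum_bG_{n,b}$, whose total loads are at most $Cs_a$ and $Ct_b$. Each block of the first kind has an interval on which $|\hat g_n|\ge D^b/C$, where $b$ is its column. Each block of the second kind has an interval on which $|g_n|\ge D^a/C$, where $a$ is its row.

Apply Lemma \ref{separate} with $u_n=\sum_aD^{-a}|g_{n,a}|$ and $v_n=|g_n|$, to obtain points $x_n$. For a block of the second kind, $J_n$ is its interval and $c_n$ is half of its lower bound $D^a/C$. For a block of the first kind, $J_n$ is empty. In the same way, apply the lemma to the transforms, using the intervals of the blocks of the first kind, to obtain points $\xi_n$. Set
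\[
h_n(x)=e(\xi_nx)g_n(x-x_n),\quad\text{so that}\quad|\hat h_n(\xi)|=|\hat g_n(\xi-\xi_n)|.
\]

Let $F=\sum_n|h_n|$ and $F_a=\sum_n|g_{n,a}(\cdot-x_n)|$. Then $F\le\sum_aF_a$. The choice of the $x_n$ gives $F_a\le CD^a$, and the bound on the loads gives $\int F_a^p\le CD^{ap}s_a$. For each $a$, it follows that $\sum_{j<a}F_j\le CD^a$ and
\[
\Big|\Big\{\sum_{j\ge a}F_j>D^a\Big\}\Big|\le C\sum_{j\ge a}D^{(j-a)p}s_j\le Cs_a\sum_{j\ge a}(\sqrt2/2)^{j-a}\le Cs_a.
\]
Thus $|\{F>CD^a\}|\le Cs_a$ for all $a$. This implies $F^*(t)\le C\varphi(t/C)$, and so $F^*\le C\varphi$ by doubling. The same argument shows that the rearrangement of $\sum_n|\hat h_n|$ is at most $C\psi$.

In particular $F\in L^1+L^2$. By dominated convergence, $f=\sum_nh_n$ converges in $L^1+L^2$, and hence $\hat f=\sum_n\hat h_n$ in $L^2+L^\infty$. Both series converge absolutely almost everywhere, so $f^*\le C\varphi$ and $\hat f^*\le C\psi$.

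On the translated interval of a block of the first kind, the other blocks cancel at most half of its lower bound. These intervals are disjoint, so for each column $b$ we have $|\hat f|\ge D^b/C$ on a set of measure at least $t_b/C$. Hence $\hat f^*(t)\ge\psi(Ct)/C$, and $\hat f^*\ge\psi/C$ by doubling. The blocks of the second kind give $f^*\ge\varphi/C$ in the same way. This proves the theorem when $d=1$.

For $d>1$, take $f(x_1)e^{-\pi|x'|^2}$ with $x'\in\mathbb{R}^{d-1}$. Its distribution function at $\lambda$ is
\[
\int_{\mathbb{R}^{d-1}}\big|\{|f|>\lambda e^{\pi|x'|^2}\}\big|\,dx'.
\]
This is at least $|\{|f|>2\lambda\}|/C$. Since $|\{\varphi>D\lambda\}|\le|\{\varphi>\lambda\}|/2$, it is also at most $C|\{\varphi>\lambda/C\}|$. By doubling, the rearrangement is again equivalent to $\varphi$. The transform is $\hat f(\xi_1)e^{-\pi|\xi'|^2}$, and the same reasoning applies to it.
\end{proof}

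Combining the theorem with Lemma \ref{env} gives a statement about arbitrary profiles.

\begin{cor}\label{envelopes} Let $\varphi$ and $\psi$ be non-zero $K$-compatible profiles with $\int_1^\infty\varphi^2<\infty$. For each $N\ge2$ there is an $f\in(L^1+L^2)(\mathbb{R}^d)$ with $f^*\approx\varphi_N$ and $\hat f^*\approx\psi_N$. In particular, $f^{**}\approx\varphi^{**}$ and $\hat f^{**}\approx\psi^{**}$. The constants depend only on $K$, $N$ and $d$. Conversely, the last two equivalences imply compatibility.
\end{cor}

\begin{rem} The envelopes cannot be dispensed with. The characteristic function of $(0,1)$ is compatible with itself, but by M. Benedicks' theorem \cite{Be} a non-zero function and its transform cannot both be supported on sets of finite measure. Profiles that decay faster than every power are subject to uncertainty principles such as F. Nazarov's \cite{N}, and we do not describe the pairs that occur among them.
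\end{rem}

On the circle, $f^*$ vanishes on $[1,\infty)$ and $\hat f^*$ is constant on $(0,1)$. With these restrictions the description of the pairs $(f^{**},\hat f^{**})$ is unchanged.

\begin{thm}\label{circle} Let $\varphi$ and $\psi$ be non-zero profiles such that $\varphi$ vanishes on $[1,\infty)$ and $\psi$ is constant on $(0,1)$. There is an $f\in L^1(\mathbb{T})$ such that
\[
f^{**}(t)\approx\varphi^{**}(t)\quad\text{and}\quad\hat f^{**}(t)\approx\psi^{**}(t),\quad t>0,
\]
if and only if $\varphi$ and $\psi$ are compatible. If they are $K$-compatible, the constants of equivalence depend only on $K$.
\end{thm}
\begin{proof} Necessity follows from Lemma \ref{env}. For sufficiency, take $D=4$ and form the step profiles of the envelopes $\varphi_2$ and $\psi_2$. Every column has $t_b\ge1$. Let $a_0$ be the largest index with $s_{a_0}\ge1$. Then $\varphi_2(2)=\varphi_2(1)/4\le4^{a_0}$, so $s_{a_0}\le2$. Discard the rows below $a_0$. The two step profiles lie between $\varphi/4$ and $\varphi_2$, and between $\psi/4$ and $\psi_2$. By Lemma \ref{env} we may use them in place of $\varphi$ and $\psi$, after increasing $K$. Classify rows and columns with $\varepsilon=\gamma/4$.

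We form a list of pairs $(A_n,\ell_n)$ of heights and lengths, and set $B_n=A_n\ell_n$. It has four parts:
\begin{enumerate}
\item $(D^a,D^{b-a})$ for each atom given by Lemma \ref{diffuse},
\item $(D^bt_b,1/t_b)$ for each column $b$ that is not diffuse,
\item $(D^a,D^{b-a})$ for each atom given by the counterpart of Lemma \ref{diffuse} for rows,
\item $(D^a,s_a)$ for each row $a$ that is not diffuse.
\end{enumerate}
The total lengths in the four parts are at most $2$, $2$, $1$ and $4$, so $\sum_n\ell_n\le10$. Let $\Phi$ be the rearrangement of a function that takes the values $A_n$ on disjoint sets of measure $\ell_n$. Let $\Psi$ be that of a function taking the values $B_n$ on disjoint sets of measure $1/\ell_n$. We claim that
\begin{equation}\label{model}
\Phi^{**}\approx\varphi^{**}\quad\text{and}\quad\Psi^{**}\approx\psi^{**}.
\end{equation}

Parts (1) and (2) give each column $b$ a total bandwidth between $\gamma t_b/2$ and $t_b$. So their contribution to $\Psi$ lies between $\psi(2t/\gamma)$ and $\psi(t/2)$. The contribution of part (1) to $\Phi$ is at most $\varphi$. A column in part (2) is simple or coherent, and in either case $D^b\le C\int_0^{1/t_b}\varphi$. So the contribution of part (2) to $\int_0^\tau\Phi$ is at most
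\[
\sum_{t_b\ge1/\tau}D^b+\tau\sup_{t_b<1/\tau}D^bt_b\le C\int_0^\tau\varphi.
\]
Here $b$ runs over the columns of part (2), and we have used that the sum is geometric and that $\varphi^{**}$ decreases. The same estimates hold for parts (3) and (4), with rows and columns interchanged. This proves (\ref{model}).

Choose disjoint intervals $(x_n,x_n+\ell_n/10)$ in $[0,1]$. For integers $k_n$ to be chosen, set
\[
h_n(x)=A_ne(k_nx)\beta(10(x-x_n)/\ell_n)\quad\text{and}\quad f=\sum_nh_n.
\]
Then $\Phi(20t)\le f^*(t)\le C\Phi(t)$, so $f\in L^1(\mathbb{T})$ and $f^{**}\approx\varphi^{**}$. Also,
\[
|\hat h_n(k)|=B_n\theta_n(k),\quad\text{where}\quad\theta_n(k)=\tfrac1{10}|\hat\beta(\ell_n(k-k_n)/10)|.
\]
Since $\ell_n\le10$, we have $\sum_k\theta_n(k)\le C/\ell_n$. Moreover, $\theta_n\ge1/20$ on a finite set of at least $1/\ell_n$ integers. By Lemma \ref{separate}, the $k_n$ can be chosen so that $\sum_n\theta_n\le C$, these finite sets are disjoint, and $|\hat f|\ge B_n/40$ on the $n$th set. Thus $\hat f^*\ge\Psi/40$.

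Finally, let $E\subseteq\mathbb{Z}$ be finite and set $y_n=\sum_{k\in E}\theta_n(k)$. Then $y_n\le C/\ell_n$ and $\sum_ny_n\le C|E|$, so
\[
\sum_{k\in E}|\hat f(k)|\le\sum_nB_ny_n\le C\int_0^{|E|}\Psi.
\]
Hence $\int_0^t\hat f^*\le C\int_0^t\Psi$ for integers $t$. The left side is linear between integers and the right side is concave, so this holds for all $t>0$. With (\ref{model}), we have $\hat f^{**}\approx\psi^{**}$.
\end{proof}

The pointwise conclusion of Theorem \ref{main} does not carry over to the circle. The reason is that a function with few significant Fourier coefficients returns close to its maximum on a set of definite measure.

\begin{prop}\label{obstruction} For each positive integer $C$ there are $3$-compatible profiles $\varphi$ and $\psi$, as in Theorem \ref{circle}, such that $\varphi(t)\le4\varphi(2t)$ for $t<1/2$ and $\psi(t)\le4\psi(2t)$ for $t>0$, but no $f\in L^1(\mathbb{T})$ satisfies both
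\[
\varphi^{**}/C\le f^{**}\le C\varphi^{**}\quad\text{and}\quad\hat f^*\le C\psi.
\]
\end{prop}
\begin{proof} Fix an integer $M>16C^4$ and let $0<s\le1/M$. Set
\[
\psi(t)=M^{-1/2}\min(1,(M/t)^2),\qquad\varphi(t)=\max\big(1,M^{1/2}\min(1,(s/t)^2)\big)\ \text{ for }t<1.
\]
We have $Q_\psi(t)^2\le\min(1,4/(3t))$, while $U_\varphi(t)\ge1/2$ for $t\le2$ and $V_\varphi(t)^2\ge1/(2t)$ for $t\ge2$. For $t\le1/M$ we have $Q_\varphi(t)\le M^{1/2}\le U_\psi(t)$. For $t\ge1/M$ we have $tQ_\varphi(t)^2\le3$ and $tV_\psi(t)^2\ge1/3$. So $\varphi$ and $\psi$ are $3$-compatible.

Suppose such an $f$ exists. Then $\sum_k|\hat f(k)|\le2CM^{1/2}$, so $f$ may be taken to be continuous, and $|f(x_0)|\ge M^{1/2}/C$ for some $x_0$. Let $E$ be the set of frequencies of the $n=8C^2M$ largest coefficients. Then $\sum_{k\notin E}|\hat f(k)|\le M^{1/2}/(8C)$. Let $m=\lceil16\pi C^2\rceil$. By the pigeonhole principle, the set of $y\in\mathbb{T}$ such that $ky$ is within $1/m$ of an integer for every $k\in E$ has measure at least $\tau=m^{-n}$. For these $y$,
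\[
|f(x_0+y)-f(x_0)|\le\frac{2\pi}m\,2CM^{1/2}+\frac{2M^{1/2}}{8C}\le\frac{M^{1/2}}{2C}.
\]
Thus $f^{**}(\tau)\ge M^{1/2}/(2C)$. But $\tau$ does not depend on $s$, and $\varphi^{**}(\tau)\le2$ if $s$ is small enough. For such an $s$ we get $M^{1/2}\le4C^2$, a contradiction.
\end{proof}

The description of the pairs $(f^*,\hat f^*)$ on the circle, for all doubling profiles, remains open.

\section{Applications}\label{App}

Call $\rho$ a {\it rearrangement-invariant quasi-norm} if it is a monotone, positively homogeneous functional on the non-negative measurable functions on $(0,\infty)$ that depends only on the rearrangement, has the Fatou property, and satisfies $\rho(g+h)\le A(\rho(g)+\rho(h))$ for some $A\ge1$. Examples are the $L^p$ quasi-norms for $0<p\le\infty$, the Orlicz norms, and the quasi-norms of the weighted Lorentz spaces $\Gamma_p(w)$ and, when they are quasi-normed, $\Lambda_p(w)$. Theorem \ref{main} shows that any finite number of these can be prescribed at once.

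\begin{thm}\label{norms} Let $\rho_1,\dots,\rho_n$ be rearrangement-invariant quasi-norms with constant $A$. If $\varphi$ and $\psi$ are non-zero $K$-compatible profiles and $\int_1^\infty\varphi^2<\infty$, then there is an $f\in(L^1+L^2)(\mathbb{R}^d)$ such that
\[
\rho_i(f^*)\approx\rho_i(\varphi)\quad\text{and}\quad\rho_i(\hat f^*)\approx\rho_i(\psi),\quad i=1,\dots,n.
\]
The constants depend only on $K$, $A$ and $d$.
\end{thm}
\begin{proof} The function $\varphi(t/2)$ is equimeasurable with the sum of two disjointly supported copies of $\varphi$, so $\rho_i(\varphi(\cdot/2))\le2A\rho_i(\varphi)$. Choose $N\ge2$ with $2^N\ge4A^2$. By (\ref{series}) and the Fatou property,
\[
\rho_i(\varphi)\le\rho_i(\varphi_N)\le2^N\sum_{j=1}^\infty A^j2^{-jN}(2A)^j\rho_i(\varphi)\le2^N\rho_i(\varphi).
\]
The same holds for $\psi$. Now apply Corollary \ref{envelopes}.
\end{proof}

By a {\it two-sided inequality} we mean an inequality $F\le CG$, where $F$ and $G$ are formed from finitely many of the numbers $\rho_i(\varphi)$ and $\rho_i(\psi)$ by sums, products, positive powers, maxima and minima. Two examples are
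\[
\rho_1(\varphi)\le C\big(\rho_2(\varphi)+\rho_3(\psi)\big)\quad\text{and}\quad\rho_1(\varphi)\rho_2(\psi)\le C\rho_3(\varphi)\rho_4(\psi).
\]
Uncertainty principles of the second form were derived in \cite{WW} from $L^1$--$L^\infty$ bounds, for a class of operators containing the Fourier transform. The next result shows that, once the $L^2$ bounds are included, this approach misses nothing.

Let $\mathcal{T}$ be the class of linear operators $T$, between any two $\sigma$-finite measure spaces, that are of types $(1,\infty)$ and $(2,2)$ and have a left inverse of the same types. By this we mean an operator $S$ such that $STg=g$ whenever $g$ and $Tg$ are in $L^1+L^2$. The class contains the Fourier transform on every $\sigma$-compact, metrizable, locally compact abelian group, and the coefficient map of every complete, uniformly bounded orthonormal system.

\begin{cor}\label{transfer} For a two-sided inequality, the following are equivalent.
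\begin{enumerate}
\item It holds for $(\varphi,\psi)=(f^*,\hat f^*)$, for all non-zero $f\in(L^1+L^2)(\mathbb{R}^d)$.
\item For each $K$, it holds for all non-zero $K$-compatible profiles $\varphi$ and $\psi$ with $\int_1^\infty\varphi^2<\infty$, with a constant depending on $K$.
\item For each $T\in\mathcal{T}$, it holds for $(\varphi,\psi)=(g^*,(Tg)^*)$, for all non-zero $g\in L^1+L^2$, with a constant depending on $T$.
\end{enumerate}
\end{cor}
\begin{proof} Changing each quasi-norm by a bounded factor changes $F$ and $G$ by bounded factors, so Theorem \ref{norms} shows that (1) implies (2). Inequality (\ref{JTT}), applied to $T$ and $S$, shows that (2) implies (3). Finally, the Fourier transform is in $\mathcal{T}$.
\end{proof}

By Theorem \ref{circle}, there is a corresponding reduction for Fourier series whenever the norms involved are monotone functionals of $f^{**}$ and $\hat f^{**}$, as those of the spaces $\Gamma_p(w)$ are. The inequality holds on $L^1(\mathbb{T})$ exactly when it holds for the compatible profiles of that theorem.

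We close by finding which coefficient sizes can accompany a singularity of Lorentz--Zygmund type. Let $1<r,s<\infty$ and $\alpha,\sigma\in\mathbb{R}$, and for $t\ge1$ set
\[
u(t)=t^{1/r-1}(1+\log t)^\alpha\quad\text{and}\quad v(t)=t^{-1/s}(1+\log t)^\sigma.
\]

\begin{thm} There is an $f\in L^1(\mathbb{T})$ such that
\[
f^*(t)\approx t^{-1/r}(1-\log t)^\alpha\ \text{ for small }t,\quad\text{and}\quad\hat f^*(t)\approx v(t)\ \text{ for }t\ge1,
\]
if and only if either $v\notin L^2(1,\infty)$ and $v=O(u)$, or $v\in L^2(1,\infty)$ and $u=O(v)$.
\end{thm}
\begin{proof} Choose profiles as in Theorem \ref{circle} with $\varphi(1/t)\approx tu(t)$ and $\psi(t)\approx v(t)$ for $t>1$. Since $r,s>1$, we have $\varphi^{**}\approx\varphi$ on $(0,1)$ and $\psi^{**}\approx\psi$ on $(1,\infty)$. The stated equivalences imply $f^{**}\approx\varphi^{**}$ and $\hat f^{**}\approx\psi^{**}$. Conversely, suppose $f^{**}\approx\varphi^{**}$. Then $f^*\le C\varphi$ on $(0,1)$. For a large constant $L$ and $t<1/L$, we also have
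\[
Ltf^*(t)\ge\int_0^{Lt}f^*-\int_0^tf^*\ge Lt\varphi(Lt)/C-Ct\varphi(t)\ge t\varphi(t).
\]
The same argument applies to $\hat f^*$. So, by Theorem \ref{circle}, the required $f$ exists exactly when $\varphi$ and $\psi$ are compatible.

For $t\ge2$ we have $U_\varphi(t)\approx u(t)\le CV_\varphi(t)$, and for $t\ge1$ we have $U_\psi(1/t)\approx tv(t)\le CV_\psi(1/t)$. After the change of variable $x\mapsto1/x$, the two compatibility conditions in these ranges become
\[
\int_1^tv^2\le C\int_1^tu^2\quad(t\ge2)\qquad\text{and}\qquad\int_t^\infty u^2\le C\int_t^\infty v^2\quad(t\ge1).
\]
The first compatibility condition holds automatically for $t\le2$, and the remaining range of the second follows from the case $t=1$ above.

If exactly one of $u$ and $v$ is square integrable, one of the displayed inequalities fails. If neither is, the second is vacuous and the first is equivalent to $v=O(u)$. If both are, the first is automatic and the second is equivalent to $u=O(v)$. This completes the proof.
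\end{proof}

\end{document}
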